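# Closed conjugacy classes of tuples over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebraically closed field, Bate, Martin, Röhrle and Tange proved that a reductive subgroup $H\subseteq G$ has a closed orbit on a tuple in $G^n$ exactly when the tuple generates a relatively $G$-completely reducible subgroup. We extend this to every field and every quasi-reductive $H$, with closedness taken in a valuation topology. We also answer their question about separable field extensions and show that the closed orbits form a Hausdorff space.

## 1. Introduction

A *$k$-group* is a smooth affine group scheme over a field $k$, not necessarily connected. Its set of $k$-cocharacters is $Y_k(\cdot)$.

Let $G$ be a reductive $k$-group with $k$-subgroups $H$ and $K$. We say that $K$ is *relatively $G$-completely reducible ($G$-cr) over $k$ with respect to $H$* if the following holds: whenever $\lambda\in Y_k(H)$ and $K\subseteq P_\lambda(G)$, there is $\mu\in Y_k(H)$ with $P_\mu(G)=P_\lambda(G)$ and $K\subseteq L_\mu(G)$. For reductive $H$ this is the notion of [BMRT], by Lemma 4.8 there.

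Let $H$ act on an affine $k$-scheme $V$ of finite type. Write $v_\lambda=\lim_{t\to0}\lambda(t)v$ when this limit exists. A point $v\in V(k)$ is *cocharacter-closed over $k$* if $v_\lambda\in H(k)v$ for all $\lambda\in Y_k(H)$ for which $v_\lambda$ exists.

### Previous results

The main theorem of [BMRT] assumes that $k$ is algebraically closed and $H$ is reductive. It says that $H\cdot x$ is closed in $G^n$ if and only if the subgroup generated by $x$ is relatively $G$-cr with respect to $H$. The case $H=G$ is due to Richardson [Ri] and Bate–Martin–Röhrle [BMR1]. Relative complete reducibility is studied further in [ABGLR, GLR]. Over other fields, the best results I know are the following, all for reductive $H$.

* **Arbitrary fields.** Relative complete reducibility over $k$ is equivalent to cocharacter-closedness of the tuple [BMRT, Thm. 4.12]. Every point has a cocharacter-closed limit, unique up to conjugacy [BHMR2, Thm. 1.3].
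* **Local fields.** In characteristic zero, closed rational orbits are understood by work of Birkes [Bi] and Bremigan [Br]. For $H=G$ over a local field of any characteristic, Parreau [Pa] showed that the completely reducible classes form the largest Hausdorff quotient. In positive characteristic, a closed geometric orbit can contain a non-closed rational orbit [Ba].
* **Separable extensions.** Whether relative complete reducibility ascends along separable algebraic extensions is left open in [BMRT, Rem. 4.15]. Ascent is known for perfect fields [BMRT, Thm. 4.14], and when the reduced geometric stabilizer is defined over $k$ [BHMR2, Thm. 1.5]. It is also known where proved cases of Tits' Centre Conjecture apply [BMR2, BHMR1], in particular for connected $H=G$.

### New results

A $k$-group $H$ is *quasi-reductive* if $H^0$ has no nontrivial split unipotent normal $k$-subgroup. This includes all reductive and pseudo-reductive groups.

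A nontrivially valued field $F$, of any rank, is *admissible* if it is henselian and its completion $\hat F$ is separable over $F$ [GGM]. Sets of $F$-points carry the valuation topology.

**Theorem A.** *Let $k$ be any field, $G$ a reductive $k$-group and $H$ a quasi-reductive $k$-subgroup. Let $K$ be the algebraic subgroup generated by $x\in G(k)^n$. Let $F$ be any admissible valued field that is a separable extension of $k$. Then*
$$H(F)\cdot x\text{ is closed in }G(F)^n\iff K\text{ is relatively }G\text{-cr over }k\text{ with respect to }H.$$

One may always take $F=k((t))$. One may take $F=k$ if $k$ is a complete non-archimedean field, and any non-archimedean completion if $k$ is a global field.

If $k$ is algebraically closed, take $F$ to be an algebraic closure of $k((t))$. A constructible set is then closed in the valuation topology exactly when it is Zariski closed, so we recover the main theorem of [BMRT].

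Theorem A follows from a result on arbitrary affine actions.

**Theorem B.** *Let a quasi-reductive $k$-group $H$ act on an affine $k$-scheme $V$ of finite type, and let $v\in V(k)$.*

1. *For any separable extension $l/k$, algebraic or not, $v$ is cocharacter-closed over $k$ if and only if it is so over $l$.*

*Suppose now that $k=F$ is admissible.*

2. *The orbit $H(F)v$ is closed if and only if $v$ is cocharacter-closed over $F$.*
3. *The closure of $H(F)v$ contains exactly one closed orbit, and it has the form $H(F)v_\lambda$ with $\lambda\in Y_F(H)$. The set of closed orbits, with the resulting quotient topology from $V(F)$, is Hausdorff. It is the largest Hausdorff quotient of $V(F)/H(F)$.*

**Corollary C.** *Let $G,H$ be as in Theorem A, let $K$ be any $k$-subgroup of $G$, and let $l/k$ be separable. Then $K$ is relatively $G$-cr with respect to $H$ over $k$ if and only if it is so over $l$.*

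This answers the question in [BMRT, Rem. 4.15], without using the Centre Conjecture. To my knowledge all three statements are new already for reductive $H$.

Section 9 proves two sharpness statements. Among rank one valued fields, Theorem A with $k=F$ holds only for the admissible ones. Among connected groups, Theorem B(3) holds only for the quasi-reductive ones.

Closedness of the geometric orbit is neither necessary nor sufficient in Theorem A. Take $k=F=\mathbb F_p((t))$.

* The companion matrix of $X^p-t$ is irreducible over $k$ but not semisimple over $\bar k$. Its rational conjugacy class is closed and its geometric class is not.
* Embed $H=\mathrm{GL}_2$ in $\mathrm{GL}_2\times \mathrm{GL}_2$ as the graph of Frobenius, and let $x=\left(1,\left(\begin{smallmatrix}1&t\\0&t^p\end{smallmatrix}\right)\right)$. The geometric orbit is closed. The rational orbit accumulates at $(1,\mathrm{diag}(1,t^p))$, whose $H(k)$-conjugates all have entries in $k^p$. So it is not closed.

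The main new idea is to run Kempf's optimality argument on orbit closures of a sufficiently deep inseparable Weil restriction of $H$. The second ingredient is a Cartan decomposition for quasi-reductive groups over valuation rings of any rank.

## 2. Preliminaries

Let $k_s\subseteq\bar k$ be separable and algebraic closures of $k$. For $\lambda\in Y_k(H)$, let $P_\lambda=L_\lambda\ltimes U_\lambda$ be the usual subgroups of $H$, with projection $c_\lambda:P_\lambda\to L_\lambda$. We use the following standard facts.

**(P1)** A finite type $k$-scheme $X$ with a point over a separable extension has a $k_s$-point. The closure of $X(k_s)$ descends to a geometrically reduced subscheme $X^\natural$. Its formation commutes with products, and it is a smooth subgroup if $X$ is a group scheme [CGP, C.4.1].

**(P2)** The groups $P_\lambda,L_\lambda,U_\lambda$ are smooth, $U_\lambda$ is split unipotent, and multiplication $U_{-\lambda}\times P_\lambda\to H$ is an open immersion. The same holds for any action of $\mathbb G_m$ on a $k$-group by automorphisms [CGP, 2.1.8–2.1.11].

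**(P3)** Every $k$-group has a maximal torus defined over $k$, and its maximal split tori are rationally conjugate [CGP, C.2.3]. Hence each maximal split torus of $P_\lambda$ contains a $U_\lambda(k)$-conjugate of $\lambda$.

**(P4)** A group is quasi-reductive exactly when its $k$-unipotent radical $R$ is wound. This is preserved by separable extensions, and then all tori centralize $R$ [CGP, 1.1.9, B.3.4, B.3.5, B.4.4]. So for quasi-reductive $H$ the groups $P_\lambda^0$ are pseudo-parabolic in $H^0$. Therefore *any two subgroups $P_\lambda,P_\mu$ contain a common maximal split torus of $H$* [CGP, C.2.7, C.2.8].

**(P5)** If $H$ is connected quasi-reductive and $S$ is a split torus, then $Z_H(S)/S$ is quasi-reductive. Indeed, $Z_H(S)/R$ is pseudo-reductive [CGP, 1.2.4], so $Z_H(S)$ is quasi-reductive. The preimage of a split unipotent normal subgroup $N$ of $Z_H(S)/S$ is split solvable with $S$ central. It is thus $S\times N_1$ with $N_1\cong N$ normal in $Z_H(S)$, so $N=1$.

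We always embed $V$ equivariantly as a closed subscheme of an $H$-module, and take weight components there. If $v_\lambda$ exists and $p\in P_\lambda(k)$, then
$$(pv)_\lambda=c_\lambda(p)v_\lambda,\qquad v_{p\cdot\lambda}=p\,c_\lambda(p)^{-1}v_\lambda. \tag{2.1}$$
So replacing $\lambda$ by a $P_\lambda(k)$-conjugate changes neither the existence of the limit nor its orbit. For commuting $\lambda,\mu$, the weight decomposition gives
$$
\begin{aligned}
(v_\lambda)_\mu&=(v_\mu)_\lambda&&\text{if $v_\lambda$ and $v_\mu$ exist},\\
(v_\lambda)_\mu&=v_{n\lambda+\mu}\quad(n\gg0)&&\text{if the left side exists}.
\end{aligned}\tag{2.2}
$$

Fix a faithful $k$-representation of $H$, and let $\|\lambda\|^2$ be the sum of the squares of the weights of $\lambda$ on it. This is invariant under conjugation and under the Galois group. On the cocharacter lattice of each torus it is a positive definite integral quadratic form.

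## 3. Weil restriction detects separable points

Call a subfield $k_0\subseteq k$ *cofinite* if $k/k_0$ is finite and purely inseparable. Regard $k\otimes_{k_0}\bar k$ as a $k$-algebra through the first factor. The next lemma is in the spirit of Kato's relative perfection.

**Lemma 3.1.** *Let $X$ be an affine $k$-scheme of finite type. If $X(k\otimes_{k_0}\bar k)\ne\emptyset$ for every cofinite $k_0$, then $X(k_s)\neq\emptyset$.*

*Proof.* If $k$ is perfect, take $k_0=k$. Otherwise let $B$ be a $p$-basis of $k$. Consider the directed set of pairs $i=(C,q)$, with $C\subseteq B$ finite and $q>1$ a power of $p$. The subfield $k_i=k^q(B\setminus C)$ is cofinite, and
$$R_i:=k\otimes_{k_i}\bar k=\bar k[\epsilon_b:b\in C]/(\epsilon_b^q),\qquad \epsilon_b=b\otimes1-1\otimes b.$$

Define a derivation $\partial_b$ of $R_i$ as $\partial/\partial\epsilon_b$ if $b\in C$, and as $0$ otherwise. For $b\in C$ and $b'\in B$ we have $\partial_b(b'\otimes1)=\delta_{bb'}$.

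Let $\operatorname{ord}r$ be the least total degree of a monomial in $r\in R_i$, with $\operatorname{ord}0=\infty$. Then $\operatorname{ord}(rs)\ge\operatorname{ord}r+\operatorname{ord}s$, with equality when the right side is less than $q$. Also $\operatorname{ord}\partial_br\ge\operatorname{ord}r-1$.

Choose an ultrafilter on the index set containing all the sets $\{j:j\ge i\}$. Let $J\subset\prod R_i$ be the ideal of families whose order tends to infinity along the ultrafilter. Since $q$ also tends to infinity, $J$ is prime. It is stable under every $\partial_b$.

The fraction field $\tilde k$ of $(\prod R_i)/J$ is therefore an extension of $k$ carrying derivations with $\partial_b(b')=\delta_{bb'}$. The $db$ form a basis of $\Omega_k$, so $\Omega_k\otimes_k\tilde k\to\Omega_{\tilde k}$ is injective. Thus $\tilde k/k$ is separable [Ma, Thms. 26.5, 26.6].

As $X$ is affine, $X(\prod R_i)=\prod X(R_i)\ne\emptyset$. So $X(\tilde k)\neq\emptyset$, and (P1) applies. ∎

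For a cofinite $k_0$, put $H'=R_{k/k_0}H$. This is a smooth affine $k_0$-group [CGP, A.5.2]. If $V$ is an $H$-module, then $H'$ acts on the underlying $k_0$-space $V'$. Since $k\otimes_{k_0}k_{0,s}=k_s$, we have
$$H(k_s)=H'(k_{0,s})\subseteq H'(\bar k)=H(k\otimes_{k_0}\bar k).$$

A cocharacter $\lambda\in Y_{k_s}(H)$ gives a $k_{0,s}$-cocharacter
$$\lambda':\mathbb G_m\hookrightarrow R_{k_s/k_{0,s}}\mathbb G_m\to H'_{k_{0,s}}.$$
The following facts are immediate from the functorial definitions.

* The map $\lambda\mapsto\lambda'$ commutes with $H(k_s)$-conjugation and with the Galois action.
* The cocharacters $\lambda$ and $\lambda'$ have the same weight spaces on $V\otimes_kk_s=V'\otimes_{k_0}k_{0,s}$, hence the same limits.
* The groups $P_{\lambda'}$ and $U_{\lambda'}$ are the Weil restrictions of $P_\lambda$ and $U_\lambda$.
* For each $k_s$-torus $T$ of $H$, the map identifies $Y(T)$ linearly with $Y(T')$ for a split $k_{0,s}$-torus $T'$ of $H'$.

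## 4. Conjugacy of limits

For rational points, the next theorem removes the perfectness hypothesis from [GIT, Thm. 3.3] and the stabilizer hypothesis from [BHMR2, Thm. 1.5(iv)].

**Theorem 4.1.** *Let $H$ be any $k$-group and $V$ an $H$-module. Let $v\in V(k)$ and $\lambda\in Y_k(H)$, and suppose that $w=v_\lambda$ exists. The following are equivalent.*

1. *$w\in U_\lambda(k)v$.*
2. *$w\in H(l)v$ for some separable extension $l/k$.*
3. *$v$ can be obtained from $w$ by finitely many $H(k)$-translations and limits along $k$-cocharacters.*
4. *$w\in H'(\bar k)v$ for every cofinite $k_0$.*

*Proof.* Clearly (1) implies (2) and (3). Under (2), we have $w\in H(k_s)v$ by (P1) applied to the transporter, which gives (4). Under (3), each of $v,w$ lies in the closure of the $H'(\bar k)$-orbit of the other, which also gives (4).

It remains to prove that (4) implies (1). Steps 1 and 3 are modelled on [GIT, Thms. 3.3 and 3.1].

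*Step 1: if $k=\bar k$ and $w\in Hv$, then $w\in U_\lambda v$.* By (P2), $P_\lambda U_{-\lambda}w$ is an open neighbourhood of $w$ in $Hw$. So it contains $\lambda(t)v$ for some $t\neq0$. Thus $pv=u^-w$ with $p\in P_\lambda$ and $u^-\in U_{-\lambda}$.

The vector $pv$ has only nonnegative $\lambda$-weights, while $u^-w-w$ has only negative ones. Hence $pv=w$. Write $p=zu$ with $z\in L_\lambda$ and $u\in U_\lambda$. Taking limits gives $zw=w$, so $uv=w$.

*Step 2.* Return to general $k$, and let $X=\{u\in U_\lambda:uv=w\}$, a closed subscheme of $U_\lambda$. Step 1, applied to $H'_{\bar k}$ and $\lambda'$, gives $X(k\otimes_{k_0}\bar k)\neq\emptyset$ for every cofinite $k_0$. By Lemma 3.1, $X(k_s)\ne\emptyset$.

*Step 3.* Let $N$ be the stabilizer of $w$ in $U_\lambda$. By Step 2 and (P1), $X^\natural$ is an $N^\natural$-torsor. Since $\lambda$ fixes $w$, it normalizes $N^\natural$ and contracts it to the identity. So $N^\natural$ is split unipotent by (P2), and the torsor has a $k$-point. ∎

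The next proposition extends [BHMR2, Thm. 1.3] to quasi-reductive groups. The use of the split rank of stabilizers comes from that paper.

**Proposition 4.2.** *Let $H$ be quasi-reductive and $v\in V(k)$. Some limit $v_\lambda$ with $\lambda\in Y_k(H)$ is cocharacter-closed. All such limits lie in one $H(k)$-orbit $\operatorname{ss}_k(v)$. Moreover, $\operatorname{ss}_k(v_\tau)=\operatorname{ss}_k(v)$ for every limit $v_\tau$ with $\tau\in Y_k(H)$.*

*Proof.* Choose a limit $w=v_\lambda$ for which the split rank of $H_w^\natural$ is maximal. Let $S$ be a maximal split torus of $H_w^\natural$ containing the image of $\lambda$. Choose $\mu\in Y(S)$ with $L_\mu=Z_H(S)$.

Suppose that $\sigma\in Y_k(L_\mu)$ and that $w_\sigma$ exists. By (2.2), $w_\sigma$ is a limit of $v$, and it is fixed by both $S$ and $\sigma$. Maximality gives $\sigma\in Y(S)$, so $w_\sigma=w$.

Now let $w_\tau$ be any limit of $w$. By (P3), (P4) and (2.1), we may assume $\tau\in Y_k(P_\mu)$. By (P3), there is $u\in U_\mu(k)$ with $\sigma=u\cdot\tau\in Y_k(L_\mu)$. We have $(uw)_\sigma=uw_\tau$ and $(uw)_\mu=w$. By (2.2),
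$$(uw_\tau)_\mu=w_\sigma=w.$$
Theorem 4.1 gives $w_\tau\in H(k)w$. So $w$ is cocharacter-closed.

Finally, let $v_\tau$ be any limit of $v$. After conjugating $\lambda$ and $\tau$ within $P_\lambda(k)$ and $P_\tau(k)$, we may assume that they commute. Then $(v_\tau)_\lambda=(v_\lambda)_\tau\in H(k)w$. This proves both remaining assertions. ∎

## 5. Separable ascent

**Theorem 5.1.** *Let $H$ be quasi-reductive, and suppose $v\in V(k)$ is not cocharacter-closed over $k_s$. Then there is $\lambda\in Y_k(H)$ such that $v_\lambda$ exists, $v_\lambda\notin H(k_s)v$, and $H_v(k_s)\subseteq P_\lambda(k_s)$.*

*Proof.* We may assume that $V$ is a module. Put $\Gamma=\operatorname{Aut}(\bar k/k)$.

*Step 1: a boundary that detects the degeneration.* Choose a limit $w\notin H(k_s)v$ of $v$ along a $k_s$-cocharacter. Let $W\subset V$ be the finite étale $k$-subscheme whose points are the $\Gamma$-conjugates of $w$. Let $X\subseteq H$ be its preimage under $h\mapsto hv$. Then $X(k_s)=\emptyset$.

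By Lemma 3.1, there is a cofinite $k_0$ with $X(k\otimes_{k_0}\bar k)=\emptyset$. For this $k_0$ we have $w\notin H'(\bar k)v$. Put
$$Z=\overline{H'(\bar k)v}\setminus H'(\bar k)v\ \subseteq\ V'\otimes_{k_0}\bar k.$$
This set is Zariski closed, and stable under $H'(\bar k)$ and $\Gamma$. It contains $w$ and is disjoint from $H(k_s)v$.

*Step 2: the numerical function.* We now adapt Kempf's argument [Ke]. Let $\Lambda$ be the set of nonzero $\lambda\in Y_{k_s}(H)$ for which $v_\lambda$ exists. Let $I$ be the ideal of $Z$. For $\lambda\in\Lambda$ put
$$a(\lambda)=\min_{f\in I}\operatorname{ord}_{t=0}f(\lambda'(t)v).$$
This is a nonnegative integer, and it is positive exactly when $v_\lambda\in Z$. Both $\Lambda$ and $a$ are invariant under $\Gamma$ and $H_v(k_s)$.

Choose a finite-dimensional $H'_{\bar k}$-submodule $M\subset I$ that generates $I$. Let $z\in M^*$ be evaluation at $v$, so $z\ne0$. Then $a(\lambda)$ is the least $\lambda'$-weight occurring in $z$. The groups $P_\lambda$ and $P_{\lambda'}$ preserve the respective weight filtrations, so
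$$p\cdot\lambda\in\Lambda,\qquad a(p\cdot\lambda)=a(\lambda)\qquad\text{for }\lambda\in\Lambda,\ p\in P_\lambda(k_s).\tag{5.1}$$

*Step 3: existence of a maximum.* Let $T$ be a maximal $k_s$-torus of $H$. Let $\Phi_T$ be the set of $T$-weights occurring in $v$, and $\Psi_T$ the set of $T'$-weights occurring in $z$. Both consist of integral linear forms on $Y(T)$. Put
$$Q_T=\{y\in Y(T)_{\mathbb R}:\ \chi(y)\ge0\ (\chi\in\Phi_T),\quad \psi(y)\ge1\ (\psi\in\Psi_T)\}.$$
For $\lambda\in Y(T)$ and $c>0$, we have $\lambda/c\in Q_T$ exactly when $\lambda\in\Lambda$ and $a(\lambda)\ge c$.

If $Q_T$ is empty, then $a$ vanishes on $\Lambda\cap Y(T)$. Otherwise this rational polyhedron has a unique point $y_T$ of least norm, which is rational and nonzero. The maximum of $a(\lambda)/\|\lambda\|$ on $\Lambda\cap Y(T)$ is then $1/\|y_T\|$. It is attained exactly on the ray through $y_T$.

All the tori $T$ are $H(k_s)$-conjugate to a fixed $T_0$. Conjugation carries $\Phi_T$ and $\Psi_T$ to subsets of the finite weight sets of $T_0$ on $V$ and of $T_0'$ on $M^*$. So only finitely many values $\|y_T\|$ occur. Hence $a(\lambda)/\|\lambda\|$ attains a maximum on $\Lambda$, which is positive because $w\in Z$.

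Let $\Omega$ be the set of indivisible maximizers. Each maximal torus contains at most one element of $\Omega$.

*Step 4: uniqueness and descent.* Let $\lambda,\mu\in\Omega$. By (P4), $P_\lambda\cap P_\mu$ contains a maximal $k_s$-torus $T$. By (P3) and (5.1), $T$ contains a $P_\lambda(k_s)$-conjugate of $\lambda$ and a $P_\mu(k_s)$-conjugate of $\mu$, both in $\Omega$. These must coincide. So $P=P_\lambda$ is independent of $\lambda\in\Omega$, and $\Omega$ is a single $P(k_s)$-orbit.

Since $\Omega$ is $\Gamma$-stable, $P$ descends to a $k$-subgroup. Choose a maximal torus $T$ of $P$ defined over $k$. It contains exactly one $\lambda\in\Omega$. This $\lambda$ is $\Gamma$-fixed, hence defined over $k$, and $v_\lambda\in Z$.

If $h\in H_v(k_s)$, then $h\cdot\lambda=p\cdot\lambda$ for some $p\in P(k_s)$. So $p^{-1}h\in L_\lambda(k_s)$ and $h\in P(k_s)$. ∎

**Proof of Theorem B(1).** Descent from $l$ to $k$ follows from Theorem 4.1. Ascent from $k$ to $k_s$ is Theorem 5.1. Since $l_s/k_s$ is separable, it remains to prove ascent when $k$ and $l$ are both separably closed.

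Suppose then that $v$ is cocharacter-closed over $k$, and put $M=H_v^\natural$. Every $l$-cocharacter of $H$ has the form $g\cdot\lambda$ with $g\in H(l)$ and $\lambda\in Y_k(H)$. Fix $\lambda$, and let $D\subseteq H$ be the closed subscheme on which $(g^{-1}v)_\lambda$ exists.

The cocharacters of $M$ of norm $\|\lambda\|$ form finitely many $M(k)$-classes. Let $\lambda_i=g_i\cdot\lambda$, with $g_i\in H(k)$, represent the classes that lie in $H(k)\cdot\lambda$.

If $g\in D(k)$, then Theorem 4.1 shows that a $U_{g\cdot\lambda}(k)$-conjugate of $g\cdot\lambda$ fixes $v$. That conjugate is a cocharacter of $M$. Hence
$$D(k)\subseteq\bigcup_iM(k)\,g_i\,P_\lambda(k).$$

Let $D_i$ be the $(M\times P_\lambda)$-orbit of $g_i$ in $H$. The constructible set $D\setminus\bigcup D_i$ has no $k$-points, so by (P1) it has no $l$-points. The stabilizer of $g_i$ is isomorphic to $P_{\lambda_i}(M)$, which is smooth by (P2). So $D_i(l)=M(l)g_iP_\lambda(l)$.

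Thus, if $g\in H(l)$ and $v_{g\cdot\lambda}$ exists, then $g=mg_ip$ with $m\in M(l)$ and $p\in P_\lambda(l)$. So $g\cdot\lambda$ is a $P_\nu(l)$-conjugate of $\nu=m\cdot\lambda_i$, which fixes $v$. By (2.1), $v_{g\cdot\lambda}\in H(l)v$. ∎

## 6. A Cartan decomposition

In this section $k$ is infinite and $H$ is connected and quasi-reductive. Let $\mathcal O\supseteq k$ be a valuation ring with fraction field $E$, maximal ideal $\mathfrak m$ and residue field $\kappa$. Bars on points denote reduction modulo $\mathfrak m$.

**We assume that $\kappa/k$ is separable.** Then $E/k$ is separable too. Indeed, in characteristic $p$, a nontrivial relation $\sum a_ix_i^p=0$ with $a_i\in k$ and $x_i\in E$ can be rescaled and reduced to a nontrivial relation over $\kappa$.

For discrete valuation rings, the first case of the next lemma is [CGP, C.1.6]. For $\mathcal O=k[[t]]$, the decompositions below are due to Bouthier–Česnavičius–Scavia [BČS]; see also Solleveld [So] for local fields. We need valuation rings of arbitrary rank.

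**Lemma 6.1.** *If $X=H/P_\lambda$, or if $X$ is a connected wound unipotent $k$-group, then $X(\mathcal O)=X(E)$.*

*Proof.* We may replace $\mathcal O$ by a valuation ring dominating it, since the intersection of that ring with $E$ is $\mathcal O$. By successively adjoining roots of prime degree, we can make the value group divisible without changing $\kappa$. We then pass to the strict henselization, which contains $k_s$. So assume that $k=k_s$ and that $\mathcal O$ is strictly henselian with divisible value group.

*Wound groups.* A commutative connected wound unipotent group has a compactification with no $k$-points on the boundary [BLR, §10.2, Thm. 7]. By (P1), the boundary has no $\kappa$-points. The valuative criterion of properness gives the claim in this case.

A general wound group is a successive extension of commutative ones [CGP, B.3.2, B.3.3]. Smooth surjections are surjective on $\mathcal O$-points, so the claim follows by induction.

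*The case $X=H/P_\lambda$.* Realize $X$ as an orbit in $\mathbb P(M)$ for an $H$-module $M$, and let $\overline X$ be its closure. Choose a maximal torus $T\subseteq L_\lambda$, and $\nu\in Y(T)$ separating the $T$-weights of $M$. The $\nu$-fixed points of $X$ are its $T$-fixed points. These are the finitely many $k$-points $nP_\lambda$ with $n\in N_H(T)(k)$. We claim:

$(*)$ For $x\in X(E)$ or $x\in X(\kappa)$, the limits of $\nu(t)x$ at $0$ and at $\infty$ lie in $X$, hence in $X(k)$.

To see this, work over the separable closure of $E$ or $\kappa$, and write $x=gP_\lambda$. By (P3) and (P4), $gP_\lambda g^{-1}$ contains $pTp^{-1}$ for some $p\in P_\nu$. So $p^{-1}x$ is $T$-fixed, and the limit at $0$ is $c_\nu(p)p^{-1}x\in X$. For the other limit use $-\nu$.

Now represent $x\in X(E)$ by a vector $\sum x_i$, where the $x_i$ are its nonzero components of $\nu$-weight $i$. Let $|x_i|$ be the maximum norm in a $k$-basis, and let $e_i\in\mathbb P(M)(\kappa)$ be the reduction of $[x_i]$.

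For $s\in E^\times$, let $r(s)\in\overline X(\kappa)$ be the reduction of $\nu(s)x$. Let $I(s)$ be the set of indices maximizing $|s|^i|x_i|$. The limits of $\nu(t)r(s)$ at $0$ and $\infty$ are $e_{\min I(s)}$ and $e_{\max I(s)}$. Since $\overline X\setminus X$ is closed and $T$-stable, and by $(*)$,
$$e_{\min I(s)}\in X\ \Longrightarrow\ r(s)\in X\ \Longrightarrow\ e_{\max I(s)}\in X.\tag{6.1}$$

Let $i_0<\dots<i_d$ be the abscissae of the vertices of the Newton polygon of $(|x_i|)$. The point $[x_{i_0}]$ is $\lim_{t\to0}\nu(t)x$. By $(*)$ it lies in $X(k)$, so $e_{i_0}\in X$.

By divisibility, for each $j<d$ there is $s$ with $\min I(s)=i_j$ and $\max I(s)=i_{j+1}$. So (6.1) gives $e_{i_j}\in X$ for all $j$. Since $\min I(1)$ is one of the $i_j$, we get $r(1)\in X$. Thus $x\in X(\mathcal O)$. ∎

**Lemma 6.2.** *For every $\lambda\in Y_k(H)$,*
$$H(E)=H(\mathcal O)P_\lambda(E)=H(\mathcal O)L_\lambda(E)H(\mathcal O).$$

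*Proof.* Write $P^\pm=P_{\pm\lambda}$ and $U^\pm=U_{\pm\lambda}$. Let $X^\pm=H/P^\pm$, with base point $o^\pm$ and open cell $C^\pm=U^\mp o^\pm\cong U^\mp$.

Every geometric point $ho^+$ is moved into $C^+$ by some element of $U^+$. This is because the open sets $P^-U^+h$ and $P^-U^+=U^-P^+$ meet. The same holds with the signs exchanged. Also, $U^\pm$ are affine spaces, so their $k$-points are dense in $U^\pm_\kappa$.

Let $g\in H(E)$. By Lemma 6.1, $go^+\in X^+(\mathcal O)$. Choose $a\in U^+(k)$ moving its reduction into $C^+$. Then $ag\in U^-(\mathcal O)P^+(E)$. This proves the first equality.

For the second, consider the local ring of $U^-_{\mathcal O}$ at the generic point of its special fibre. It is a Gauss valuation ring, and its residue field is purely transcendental over $\kappa$. Apply Lemma 6.1 to this ring. The morphism $U^-_E\to X^+$, $b\mapsto gbo^+$, then extends to an open subset $W\subseteq U^-_{\mathcal O}$ meeting the special fibre. Let $\phi:W_\kappa\to X^+_\kappa$ be the reduction.

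The conditions $b\in W_\kappa$ and $a\phi(b)\in C^+$ define a nonempty open subset of $(U^+\times U^-)_\kappa$. Its $k$-points $(a,b)$ satisfy
$$agb\,o^+\in C^+(\mathcal O).$$
The same argument, applied to $a\mapsto g^{-1}a^{-1}o^-$, gives a nonempty open subset whose $k$-points satisfy
$$(agb)^{-1}o^-\in C^-(\mathcal O).$$

Choose a $k$-point in both sets. The first condition gives $agb=u^-zu^+$ with $u^-\in U^-(\mathcal O)$, $z\in L_\lambda(E)$ and $u^+\in U^+(E)$. The second gives $u^+\in U^+(\mathcal O)$. ∎

The next lemma is the usual passage from a Cartan decomposition to a cocharacter, as in Mumford's proof of the Hilbert–Mumford criterion. It holds for every $k$-group $H$.

**Lemma 6.3.** *Let $S\subseteq H$ be a split torus and let $g\in H(\mathcal O)S(E)H(\mathcal O)$. Suppose that $x$ and $gx$ lie in $V(\mathcal O)$. Then there are $\bar a,\bar b\in H(\kappa)$ and $\lambda\in Y(S)$ such that $(\bar a\bar x)_\lambda$ and $(\bar b\,\overline{gx})_{-\lambda}$ exist and are equal.*

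*Proof.* Write $g=b^{-1}sa$. The characters $\chi$ with $|\chi(s)|=1$ form a direct summand of the character lattice of $S$. After moving a factor from $S(\mathcal O)$ into $a$, we may assume that $\chi(s)=1$ for all such $\chi$.

Choose $\lambda\in Y(S)$ so that, for each weight $\chi$ of the ambient module, $\langle\lambda,\chi\rangle$ is positive, zero or negative according as $|\chi(s)|$ is less than, equal to or greater than $1$. This finite system of homogeneous linear conditions has a solution in an ordered abelian group. By Farkas' lemma it has a rational solution, hence an integral one.

On weight components we have $(bgx)_\chi=\chi(s)(ax)_\chi$. So the positive $\lambda$-components of $bgx$ and the negative $\lambda$-components of $ax$ reduce to zero, and their weight zero components agree. ∎

**Proposition 6.4.** *Let $S$ be a split $k$-torus of $H$ such that $S_\kappa$ is maximal split in $H_\kappa$. Then*
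$$H(E)=H(\mathcal O)S(E)H(\mathcal O).$$

*Proof.* Choose $\lambda\in Y(S)$ with $L_\lambda=Z_H(S)$, and put $A=L_\lambda/S$. By (P5), $A$ is quasi-reductive, and by hypothesis $Y_\kappa(A)=\{0\}$. The map $L_\lambda(\mathcal O)\to A(\mathcal O)$ is onto, because $\mathcal O$ is local and $S$ is split. By Lemma 6.2, it suffices to show that $A(E)=A(\mathcal O)$.

If $S$ is a maximal torus, then $A$ is unipotent, hence wound, and Lemma 6.1 applies. So the proposition holds in this case. In particular, it holds for $A_{k_s}$ over the strict henselization of $\mathcal O$.

For general $S$, embed $A$ in $\mathrm{SL}_m$ and let it act on $\mathrm{Mat}_m$ by left multiplication. Suppose $g\in A(E)\setminus A(\mathcal O)$. Choose $c\in\mathfrak m$ such that $x=cg$ is integral with $\bar x\ne0$. Then $g^{-1}x=cI$ reduces to $0$.

By Lemma 6.3 over the strict henselization, $0$ is a limit of $\bar x$ along a $\kappa_s$-cocharacter of $A$. By Theorem B(1), $\bar x$ is not cocharacter-closed over $\kappa$. This contradicts $Y_\kappa(A)=\{0\}$. ∎

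## 7. Closed orbits over admissible fields

Let $F$ be admissible, with valuation ring $R$. We use two published theorems.

* **Moret-Bailly** [MB, Cor. 1.2.2]. A finitely presented $R$-scheme with a point over $R/cR$ for every nonzero $c\in R$ has an $R$-point.
* **Gabber–Gille–Moret-Bailly** [GGM, Thm. 1.2]. If $X\to Y$ is a torsor over an $F$-variety under a finite type $F$-group scheme, not necessarily smooth, then the image of $X(F)$ is locally closed in $Y(F)$.

Applied to $H\to H/H_v$, the second theorem shows that every orbit $H(F)v$ is locally closed in $V(F)$.

We use an ultrapower as in [MB], a method going back to Becker–Denef–Lipshitz–van den Dries. Choose an ultrafilter on $F^\times$ containing all the sets $\{c:|c|\le|d|\}$ with $d\in F^\times$. Let $E$ be the corresponding ultrapower of $F$. Let $\mathcal O\subset E$ consist of the elements bounded in absolute value by an element of $F$.

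Then $\mathcal O$ is a valuation ring containing $F$. Its maximal ideal consists of the families tending to zero along the ultrafilter. It is henselian, being a coarsening of the henselian ultrapower of $R$. Let $\kappa$ be its residue field.

**(7.1)** *An affine finite type $F$-scheme with a $\kappa$-point has an $F$-point.*

To see this, lift the coordinates of the point to $\mathcal O$. Rescale the coordinates and the equations by elements of $F^\times$ so that they become integral. We obtain solutions modulo every nonzero element of $R$, and Moret-Bailly's theorem applies.

In characteristic $p$, apply (7.1) to the systems $\sum a_ix_i^p=0$, $x_j=1$. This shows that $\kappa/F$ is separable.

Let $H$ be a quasi-reductive $F$-group and $S$ a maximal split torus. Then $S_\kappa$ is maximal split. Otherwise $Z_{H^0}(S)/S$ would have a nonzero cocharacter over a finitely generated $F$-subalgebra of $\kappa$. By (7.1) we could specialize it to $F$, and specialization preserves its weights in a faithful representation.

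Since $H(F)/H^0(F)$ is finite, $H(E)=H(F)H^0(E)$. Section 6 therefore gives
$$H(E)=H(\mathcal O)S(E)H(\mathcal O)=H(\mathcal O)P_\nu(E)\qquad(\nu\in Y(S)).\tag{7.2}$$

**Lemma 7.1.** *If $(v,w)\in V(F)^2$ lies in the closure of $\{(x,gx):x\in V(F),\ g\in H(F)\}$, then $\operatorname{ss}_F(v)=\operatorname{ss}_F(w)$.*

*Proof.* For each $c\in F^\times$, choose a pair $(x_c,g_cx_c)$ within $|c|$ of $(v,w)$. These families define $x\in V(\mathcal O)$ and $g\in H(E)$ with $gx\in V(\mathcal O)$, $\bar x=v$ and $\overline{gx}=w$.

By (7.2) and Lemma 6.3, for some $\lambda\in Y(S)$ the closed subscheme
$$\{(a,b)\in H\times H:\ (av)_\lambda\text{ and }(bw)_{-\lambda}\text{ exist and are equal}\}$$
has a $\kappa$-point. By (7.1) it has an $F$-point. Now apply Proposition 4.2. ∎

**Proof of Theorem B(2).** A closed orbit is cocharacter-closed, because $\lambda(t)v\to v_\lambda$ as $t\to0$ in $F$.

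Conversely, let $v$ be cocharacter-closed. Its orbit is locally closed, so $B=\overline{H(F)v}\setminus H(F)v$ is closed and invariant. If $w\in B$, then $\operatorname{ss}_F(w)\subseteq B$. But Lemma 7.1 gives $\operatorname{ss}_F(w)=H(F)v$. So $B$ is empty. ∎

**Lemma 7.2.** *If $C\subseteq V(F)$ is closed and $H(F)$-stable, then $\tilde C=\{x:\operatorname{ss}_F(x)\subseteq C\}$ is closed.*

*Proof.* Let $v$ lie in the closure of $\tilde C$, and let $v_0\in\operatorname{ss}_F(v)$. We show that $v_0\in C$. Let $C^*\subseteq V(E)$ be the ultrapower of $C$, which is $H(E)$-stable.

Choose $x_c\in\tilde C$ within $|c|$ of $v$. By Proposition 4.2 and (P3), there are $g_c\in H(F)$ and $\nu_c\in Y(S)$ with $(g_c^{-1}x_c)_{\nu_c}\in C$. This limit depends only on the signs of $\nu_c$ on finitely many weights. So we may take $\nu_c=\nu$ for almost all $c$. Thus $(g^{-1}x)_\nu\in C^*$.

By (7.2), write $g=bp$ with $b\in H(\mathcal O)$ and $p\in P_\nu(E)$. By (2.1),
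$$y:=(b^{-1}x)_\nu\in C^*\cap V(\mathcal O),\qquad \bar y=(\bar b^{-1}v)_\nu.$$

By Theorem B(1), $v_0$ is cocharacter-closed over $\kappa$. Hence $\operatorname{ss}_\kappa(\bar y)=\operatorname{ss}_\kappa(v)=H(\kappa)v_0$. So $\bar h_1(\bar h_2\bar y)_\mu=v_0$ for some $\mu\in Y(S)$ and $\bar h_1,\bar h_2\in H(\kappa)$. Since $\mathcal O$ is henselian and $H$ is smooth, these lift to $h_1,h_2\in H(\mathcal O)$.

For $t\in F^\times$ we have
$$h_1\mu(t)h_2y=\sum_i t^iz_i\in C^*,$$
where the $z_i$ have coordinates in $\mathcal O$, $\bar z_i=0$ for $i<0$, and $\bar z_0=v_0$.

Let $\varepsilon\in|F^\times|$. Choose $t\in F^\times$ so small that all terms with $i>0$ have norm less than $\varepsilon$. The terms with $i<0$, and $z_0-v_0$, are infinitesimal. So $C^*$, and hence $C$, has a point within $\varepsilon$ of $v_0$. As $C$ is closed, $v_0\in C$. ∎

**Proof of Theorem B(3).** By part (2), $\operatorname{ss}_F(v)$ is a closed orbit in $\overline{H(F)v}$. By Lemma 7.1 it is the only one.

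Let $v,w$ lie in distinct closed orbits. By Lemma 7.1, they have open neighbourhoods $N_v,N_w$ such that the invariant open sets $H(F)N_v$ and $H(F)N_w$ are disjoint. Apply Lemma 7.2 to their complements. The sets
$$\{x:\operatorname{ss}_F(x)\subseteq H(F)N_v\},\qquad\{x:\operatorname{ss}_F(x)\subseteq H(F)N_w\}$$
are then disjoint open neighbourhoods of $v$ and $w$. They are unions of fibres of $\operatorname{ss}_F$, so the quotient is Hausdorff.

Finally, a continuous invariant map to a Hausdorff space is constant on orbit closures, so it factors through $\operatorname{ss}_F$. ∎

## 8. Proofs of Theorem A and Corollary C

Let $H,K$ be $k$-subgroups of the reductive group $G\subseteq\mathrm{GL}_m$. For Theorem A, let $v=x$. For Corollary C, let $v\in\mathrm{Mat}_m(k)^d$ be a basis of the linear span of $K$, which is defined over $k$. In both cases $H$ acts by simultaneous conjugation, and for every cocharacter $\lambda$ of $H$ over an extension $l$ of $k$,
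$$K\subseteq P_\lambda(G)\iff v_\lambda\text{ exists},\qquad K\subseteq L_\lambda(G)\iff\lambda\text{ fixes }v.$$

**Lemma 8.1.** *$K$ is relatively $G$-cr over $l$ with respect to $H$ if and only if $v$ is cocharacter-closed over $l$.*

*Proof.* Let $\lambda\in Y_l(H)$ be such that $v_\lambda$ exists.

If $v$ is cocharacter-closed, Theorem 4.1 gives $u\in U_\lambda(l)$ with $uv=v_\lambda$. Then $\mu=u^{-1}\cdot\lambda$ fixes $v$, and $P_\mu(G)=P_\lambda(G)$.

Conversely, suppose that $\mu\in Y_l(H)$ fixes $v$ and that $P_\mu(G)=P_\lambda(G)$. Then $\mu$ is a cocharacter of $P_\lambda=H\cap P_\lambda(G)$. By (P3), it commutes with $u\cdot\lambda$ for some $u\in U_\lambda(l)$. So the R-Levi subgroups $L_\mu(G)$ and $L_{u\cdot\lambda}(G)$ of $P_\lambda(G)$ share a maximal torus, and hence are equal [BMR1, Cor. 6.5]. Thus $u\cdot\lambda$ fixes $v$, and $v_\lambda=u^{-1}v$ by (2.1). ∎

Corollary C follows from Lemma 8.1 and Theorem B(1). Theorem A follows from Lemma 8.1, Theorem B(1) for $F/k$, and Theorem B(2) for $H_F$, which is quasi-reductive by (P4). ∎

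## 9. Sharpness

If $V$ is a faithful $H$-module, then $v\mapsto\left(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right)$ is an equivariant closed immersion of $V$ into $G=\mathrm{GL}(V\oplus k)$. By Lemma 8.1, a cocharacter-closed point with a non-closed orbit, for any affine action, therefore gives a failure of the equivalence in Theorem A with $n=1$.

**Proposition 9.1.** *Let $F$ be a rank one valued field that is not admissible. Then some affine action of a reductive $F$-group has a cocharacter-closed point with non-closed orbit.*

*Proof.* Suppose first that $\hat F/F$ is inseparable. Choose $a_1,\dots,a_m\in F$ that are linearly independent over $F^p$ but dependent over $\hat F^p$. Let $\mathrm{SL}_m$ act on $v=(a_j)$ by $gv=(\sum_jg_{ij}^pa_j)_i$.

For $g\in\mathrm{SL}_m(F)$, all coordinates of $gv$ are nonzero. So $v$ has no limit along a nonzero $F$-cocharacter, and it is cocharacter-closed. Over $\hat F$, some $gv$ has first coordinate zero, and $\mathrm{diag}(t^{1-m},t,\dots,t)$ drives it to $0$. Since $\mathrm{SL}_m(F)$ is dense in $\mathrm{SL}_m(\hat F)$, the closure of $\mathrm{SL}_m(F)v$ contains $0$.

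Suppose next that $F$ is not henselian. Its henselization lies in $\hat F$, so some separable field extension $A/F$ of degree $m>1$ embeds in $\hat F$. By Krasner's lemma, there is an étale $F$-algebra $A_1=F\times A_2$ with $A_1\otimes\hat F\cong A\otimes\hat F$. Clearly $A_1\not\cong A$.

Rational $\mathrm{GL}_m$-orbits on the affine variety $\mathrm{GL}_m/S_m$ classify étale algebras of degree $m$. All $F$-points are conjugate over $F_s$, so all are cocharacter-closed by Theorem 4.1. Since $\mathrm{GL}_m(F)$ is dense in $\mathrm{GL}_m(\hat F)$, the orbit of $A_1$ lies in the closure of the orbit of $A$. ∎

**Proposition 9.2.** *Let $F$ be admissible and $H$ a connected $F$-group that is not quasi-reductive. Then some $H$-module has two distinct fixed points that no continuous invariant map to a Hausdorff space separates.*

*Proof.* Let $N\neq1$ be a split unipotent normal subgroup. Let $M$ be an $H$-module of least dimension on which $N$ acts nontrivially. The vectors $(n-1)m$ span a proper submodule $M_1$, on which $N$ must act trivially.

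Since $N$ is an affine space, some morphism $u:\mathbb A^1\to N$ acts on $M$ as $\sum_{i\le e}c_is^i$ with $e\ge1$ and $c_e\ne0$. Then $c_eM\subseteq M_1$. Let $M_2\subseteq M_1$ be the span of $H(F)c_eM$. It is a submodule, because $H(F)$ is Zariski dense in $H$ over the henselian field $F$.

Put $V=M\otimes M_2^*$ and $V_2=M_2\otimes M_2^*$. For $x\in V_2$ and $y\in V$, as $|s|\to\infty$,
$$x+s^{-e}y\to x,\qquad u(s)(x+s^{-e}y)\to x+(c_e\otimes1)y.$$
Let $f$ be a continuous invariant map from $V(F)$ to a Hausdorff space. The periods of $f|_{V_2}$ form an $H(F)$-stable subgroup containing $c_eM\otimes M_2^*$. So they fill $V_2$, and $f(0)=f(\mathrm{id}_{M_2})$. ∎

Theorem A itself also fails for general $H$. Let $H$ be a Borel subgroup of $\mathrm{SL}_2$ over $k=\mathbb Q$, acting on binary quadratic forms. The anisotropic form $X^2+Y^2$ has no limit along a nonzero $\mathbb Q$-cocharacter. Over $F=\mathbb Q_5$, its orbit contains $s^2X^2+2\sqrt{-1}\,XY$ for all $s\neq0$, but not the limit at $s=0$.
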